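\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amscd,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{conv}{Convention}
\newtheorem{claim}{Claim}
\numberwithin{equation}{thm}
\def\xx{\boldsymbol{x}}
\def\Ker{\operatorname{Ker}}
\def\Cok{\operatorname{Cok}}
\def\cone{\operatorname{cone}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\Lt{\otimes^{\mathbf{L}}}
\def\perf{\operatorname{perf}}
\def\codim{\operatorname{codim}}
\def\pd{\operatorname{pd}}
\def\HH{\operatorname{H}}
\def\syz{\Omega}
\def\F{\mathcal{F}}
\def\M{\mathcal{M}}
\def\Z{\mathbb{Z}}
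\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\begin{document}
\title{Module liaison classes over Gorenstein rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We classify unmixed modules over a Gorenstein ring up to even module liaison in the sense of Nagel.
Over a polynomial ring, or a regular local ring containing a field, we prove that the even liaison classes of any codimension $c\ge1$ correspond bijectively to the stable equivalence classes of $(c+1)$st syzygy modules.
In particular, every Cohen--Macaulay module of codimension $c$ lies in the liaison class of a complete intersection.
Over an arbitrary Gorenstein ring, the only further obstruction lies in a quotient of the Grothendieck group of perfect modules.
We show that this quotient vanishes for all Gorenstein local rings exactly when $c\le2$.
\end{abstract}
\maketitle

\section{Introduction}

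Linkage in codimension two is governed by two theorems.
The first, due to Ap\'ery and Gaeta and put in its modern form by Peskine and Szpiro \cite{PS}, says that every perfect ideal of height two lies in the linkage class of a complete intersection.
The second, due to Rao \cite{R1,R2}, identifies even linkage classes with stable equivalence classes of syzygies.
Both fail for complete intersection linkage in higher codimension, and the search for a notion of linkage for which they survive led to Gorenstein liaison \cite{CDH,KMMNP,N1}.
Somasundaram \cite{So} has recently obtained the first theorem for Gorenstein liaison of homogeneous Cohen--Macaulay ideals that have dimension at most two or are monomial, in a polynomial ring over an infinite field.

Linkage of modules has been developed by Yoshino and Isogawa \cite{YI}, Martsinkovsky and Strooker \cite{MS} and Nagel \cite{N2}; see \cite{DDS} for a comparison.
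Nagel's {\em module liaison}, or {\em m-liaison}, extends Gorenstein liaison by using self-dual perfect modules as the linking objects.
He proved that the stable equivalence class of the $c$th syzygy $\syz^cM$ of an unmixed module $M$ of codimension $c$ depends only on the even m-liaison class of $M$.
He also proved that the perfect modules of codimension one form the m-liaison class of a complete intersection.
This leaves two basic questions.
Does $\syz^cM$ determine the even m-liaison class of $M$?
Is every perfect module of higher codimension m-linked to a complete intersection?

The closest earlier results on the first question concern the coarser relation of perfect linkage, in which the linking module need not be self-dual.
Iima and Takahashi \cite{IT} showed that, for Cohen--Macaulay modules of codimension at most one, double perfect linkage is detected by syzygies.

In this paper we answer both questions in all codimensions.
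Our first main result says that the theorems of Gaeta and Rao hold for m-liaison in the classical settings.

\begin{thm}\label{A}
Let $R$ be a standard graded polynomial ring over a field, or a regular local ring containing a field.
Let $1\le c\le\dim R$.
Then $M\mapsto\syz^cM$ induces a bijection
$$
\left\{\begin{matrix}\text{even m-liaison classes of}\\ \text{unmixed modules of codimension $c$}\end{matrix}\right\}
\longrightarrow
\left\{\begin{matrix}\text{stable equivalence classes of}\\ \text{$(c+1)$st syzygy modules}\end{matrix}\right\}.
$$
In particular, every Cohen--Macaulay module of codimension $c$ is evenly m-linked to a complete intersection.
\end{thm}

The theorem applies to the cyclic modules $R/I$, with no restriction on the dimension of $R/I$ or on the field.
Our links pass through noncyclic modules, however, and we make no claim about Gorenstein liaison of ideals.

Theorem \ref{A} comes from a classification valid over every Gorenstein ring.
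Let $\perf^c(R)$ be the category of perfect modules of codimension $c$, together with the zero module.
Let $\Gamma^c(R)$ be the quotient of its Grothendieck group by the classes of the self-dual modules.

\begin{thm}\label{B}
Let $R$ be a Gorenstein ring, local or standard graded, and let $M,N$ be unmixed modules of codimension $c\ge1$.
\begin{enumerate}[\rm(1)]
\item
The modules $\syz^cM$ and $\syz^cN$ are stably equivalent if and only if, after twisting $N$ in the graded case, there are exact sequences
$$
0\to M\to E\to A\to0,\qquad 0\to N\to E\to B\to0
$$
with $A,B\in\perf^c(R)$.
\item
The modules $M$ and $N$ are evenly m-linked if and only if such sequences exist with $[A]=[B]$ in $\Gamma^c(R)$.
When $R$ is local, four links then suffice.
\item
The m-liaison classes of perfect modules of codimension $c$ correspond bijectively to the elements of $\Gamma^c(R)$.
All even m-liaison classes of codimension $c$ are determined by their $c$th syzygies if and only if $\Gamma^c(R)=0$.
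\end{enumerate}
\end{thm}

Over singular rings the answer to the two questions depends on the codimension.

\begin{thm}\label{C}
\begin{enumerate}[\rm(1)]
\item
If $c\le2$, then $\Gamma^c(R)=0$ for every Gorenstein local ring $R$.
\item
For each $c\ge3$ there is a local hypersurface over which the perfect modules of codimension $c$ fall into infinitely many m-liaison classes.
\end{enumerate}
\end{thm}

The paper is arranged as follows.
Section 2 recalls m-liaison and shows that a perfect direct summand matters only through its class in $\Gamma^c(R)$.
Section 3 relates both links and syzygies to overmodules with perfect quotient, and proves Theorem \ref{B}.
In Section 4 we study $\Gamma^c(R)$ and deduce Theorems \ref{A} and \ref{C}.

\begin{conv}
The ring $R$ is either a Gorenstein local ring or a standard graded Gorenstein algebra over a field.
Its dimension is $d$, its (homogeneous) maximal ideal is $\m$, and $c$ is an integer with $1\le c\le d$.
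Modules are finitely generated.
In the graded case, modules, ideals and elements are homogeneous, maps have degree zero, and a free module is a direct sum of twists $R(j)$.
In the local case twists are to be ignored.
Modules $X,Y$ are {\em stably equivalent} if $X\oplus F\cong Y(j)\oplus G$ for some $j\in\Z$ and free modules $F,G$.
We put $\codim M=d-\dim M$, which equals the grade of $M$.
An {\em unmixed} module is a nonzero module all of whose associated primes have height $c$.
\end{conv}

\section{Quasi-Gorenstein modules and links}

In this section we recall Nagel's definition of a link, introduce the group $\Gamma^c(R)$, and show how to exchange perfect direct summands.

We write
$$
\perf^c(R)=\{U\mid\pd U\le c\le\codim U\},
$$
so that $0\in\perf^c(R)$ and every nonzero member is unmixed.
Given an integer $t$, which will be clear from the context, we put
$$
(-)^\vee=\Ext_R^c(-,R)(t).
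$$
Any finite family of modules of codimension at least $c$ is annihilated by a regular sequence $\xx$ of length $c$.
On modules over the Gorenstein ring $S=R/\xx R$, the functor $(-)^\vee$ is a twist of $\Hom_S(-,S)$.
We shall use the following standard facts freely.
\begin{itemize}
\item
Every module of codimension at least $c$ is a quotient of a module in $\perf^c(R)$, namely a free $S$-module.
\item
The functor $(-)^\vee$ is left exact on modules of codimension at least $c$, and its nonzero values on them are unmixed.
If $M$ is unmixed, then the natural map $M\to M^{\vee\vee}$ is injective, and $M$ embeds in a free $S$-module.
\item
The category $\perf^c(R)$ is closed under extensions and kernels of epimorphisms, and $(-)^\vee$ is an exact duality on it.
\end{itemize}

When $M$ is Cohen--Macaulay, the module $L$ in the next lemma is the perfect link of \cite{IT}.

\begin{lem}\label{dual}
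Let $M$ be unmixed, and let $\phi:P\to M$ be a surjection with $P\in\perf^c(R)$ and $\Ker\phi\ne0$.
Put $L=\Cok(\phi^\vee)$.
Then $L$ is unmixed, and the cokernel of the induced map $L^\vee\to P^{\vee\vee}$ is isomorphic to $M$.
\end{lem}

\begin{proof}
Left exactness shows that $L$ embeds in $(\Ker\phi)^\vee$, and that $0\to L^\vee\to P^{\vee\vee}\to M^{\vee\vee}$ is exact.
Under the identification $P^{\vee\vee}=P$, the last map is $\phi$ followed by the injection $M\to M^{\vee\vee}$.
Hence $L^\vee=\Ker\phi$.
In particular $L\ne0$, and both assertions follow.
\end{proof}

\begin{dfn}[Nagel \cite{N2}]
(1) A nonzero module $C\in\perf^c(R)$ is {\em quasi-Gorenstein} if $C\cong C^\vee$ for some $t$.\\
(2) Let $C$ and $t$ be as in (1), and let $\phi:C\to M$ be a surjection onto an unmixed module with $\Ker\phi\ne0$.
If $L\cong\Cok(\phi^\vee)$, we say that $M$ is {\em directly m-linked} to $L$, and write $M\sim_tL$ or $M\sim L$.\\
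(3) Two modules are {\em m-linked} if they are joined by a chain of direct m-links.
If there is such a chain of even length from $M$ to $N$, they are {\em evenly m-linked}, and we write $M\approx N$.
\end{dfn}

\begin{rem}\label{basic}
(1) The relation $\sim_t$ is symmetric by Lemma \ref{dual}.\\
(2) Let $\phi:P\to M$ and $L$ be as in Lemma \ref{dual}.
The module $P\oplus P^\vee$ is quasi-Gorenstein, and the composite $P\oplus P^\vee\to P\to M$ gives
$$
M\sim_tL\oplus P.
$$
Thus every unmixed module has a direct link for every $t$.\\
(3) In the graded case one may also permit a twist at each link.
This gives the same classes, because $M\approx M(j)$ for all $j$ by Theorem \ref{crit} below.
\end{rem}

All the other links that we construct come from the following observation.

\begin{lem}\label{add}
Suppose $M\sim_tL$, and let $0\to X\to D\to U\to0$ be an exact sequence in $\perf^c(R)$ with $D\cong D^\vee$ for the same $t$.
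Then $M\oplus U\sim_tL\oplus X^\vee$.
\end{lem}

\begin{proof}
Let $C\to M$ give the link $M\sim_tL$.
Use the surjection $C\oplus D\to M\oplus U$, and note that $\Cok(U^\vee\to D^\vee)\cong X^\vee$.
\end{proof}

\begin{dfn}
We denote by $\Gamma^c(R)$ the quotient of the Grothendieck group $K_0(\perf^c(R))$, formed with respect to short exact sequences, by the subgroup generated by the classes of quasi-Gorenstein modules.
\end{dfn}

Since $U\oplus U^\vee$ is self-dual, one has $[U^\vee]=-[U]$ in $\Gamma^c(R)$ for every $U\in\perf^c(R)$ and every $t$.
It follows that $[U(j)]=[U]$ for all $j$, and that each element of $\Gamma^c(R)$ is the class of a nonzero module.

The use of the modules $U\oplus U^\vee$ and the removal of quasi-Gorenstein summands go back to \cite{N2}.
The point of the next proposition is that links can also split extensions.

\begin{prop}\label{exch}
Let $M$ be unmixed, and let $U,V\in\perf^c(R)$ have the same class in $\Gamma^c(R)$.
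Then $M\oplus U\approx M\oplus V$.
\end{prop}

\begin{proof}
For $U,V\in\perf^c(R)$, write $U\equiv V$ if $M\oplus U\approx M\oplus V$ for every unmixed $M$.
This is an equivalence relation compatible with direct sums, so its classes form a commutative monoid.

Let $Q$ be quasi-Gorenstein, and choose $t$ with $Q\cong Q^\vee$.
Given $M$, take a link $M\sim_tL$.
Applying Lemma \ref{add} to $0\to Q\to Q\to0\to0$ and to the split sequence $0\to Q\to Q\oplus Q\to Q\to0$, we get $M\sim L\oplus Q\sim M\oplus Q$.
Hence $Q\equiv0$.
In particular $U\oplus U^\vee\equiv0$ for all $U$, and the monoid is a group.

Next let $0\to A\to E\to B\to0$ be exact in $\perf^c(R)$.
There are exact sequences
$$
0\to B^\vee\to E\oplus E^\vee\to E\oplus A^\vee\to0,\qquad
0\to B^\vee\to B\oplus B^\vee\to B\to0.
$$
For any link $M\sim_tL$, Lemma \ref{add} now gives
\begin{equation}\label{split}
M\oplus E\oplus A^\vee\ \sim\ L\oplus B\ \sim\ M\oplus B.
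\end{equation}
Thus $E\oplus A^\vee\equiv B$, and so $E\equiv E\oplus A^\vee\oplus A\equiv A\oplus B$.
Consequently, sending $[U]$ to the $\equiv$-class of $U$ is a well-defined homomorphism on $\Gamma^c(R)$.
\end{proof}

\section{Perfect overmodules and syzygies}

In this section we prove Theorem \ref{B}.
We first express even m-liaison in terms of overmodules, and then do the same for stable equivalence of syzygies.

\begin{dfn}
A {\em perfect overmodule} of an unmixed module $M$ is a module $E$ with an exact sequence $0\to M\to E\to A\to0$ such that $A\in\perf^c(R)$.
Such an $E$ is unmixed, but need not itself be perfect.
\end{dfn}

\begin{prop}\label{over}
Let $M,N$ be unmixed, and let $0\to M\to E\to A\to0$ and $0\to N\to E\to B\to0$ be exact with $A,B\in\perf^c(R)$.
Then there are an unmixed module $L$ and modules $P_1,P_2\in\perf^c(R)$ such that
$$
M\sim L\oplus P_1,\qquad N\sim L\oplus P_2,\qquad [P_1]+[A]=[P_2]+[B]\ \text{ in }\Gamma^c(R).
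$$
\end{prop}

\begin{proof}
Choose a noninjective surjection $P\to E$ with $P\in\perf^c(R)$, and let $L=\Cok(E^\vee\to P^\vee)$.
This is unmixed by Lemma \ref{dual}.
Let $P_1$ be the preimage of $M$ in $P$.
It is the kernel of $P\to A$, so $P_1\in\perf^c(R)$ and $[P_1]+[A]=[P]$.
As $\Ext_R^{c+1}(A,R)=0$, we have a commutative diagram with exact rows
$$
\begin{CD}
0 @>>> A^\vee @>>> E^\vee @>>> M^\vee @>>> 0\\
@. @| @VVV @VVV\\
0 @>>> A^\vee @>>> P^\vee @>>> P_1^\vee @>>> 0.
\end{CD}
$$
The snake lemma gives $\Cok(M^\vee\to P_1^\vee)\cong L$, and so $M\sim L\oplus P_1$ by Remark \ref{basic}(2).
The same argument applies to the preimage $P_2$ of $N$.
\end{proof}

Here is the first main result of this section.

\begin{thm}\label{crit}
For unmixed modules $M,N$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item
$M\approx N$.
\item
There are an integer $j$ and exact sequences $0\to M\to E\to A\to0$ and $0\to N(j)\to E\to B\to0$ with $A,B\in\perf^c(R)$ and $[A]=[B]$ in $\Gamma^c(R)$.
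\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1):
Propositions \ref{over} and \ref{exch} give
$$
M\sim L\oplus P_1\approx L\oplus P_2\sim N(j).
$$
It remains to see that $N(j)\approx N$.
Take a noninjective surjection $P\to N$ with $P\in\perf^c(R)$, and let $L_0$ be the cokernel of $\Ext_R^c(N,R)\to\Ext_R^c(P,R)$.
By Remark \ref{basic}(2) we have $N\sim_0L_0\oplus P$ and $N(j)\sim_jL_0\oplus P(j)$.
Since $[P]=[P(j)]$, Proposition \ref{exch} applies.

(1) $\Rightarrow$ (2):
The relation defined by (2) is clearly reflexive.
To see that it is transitive, suppose, after twisting, that $E$ contains $M,N$ with quotients $A,B$, and that $E'$ contains $N,N'$ with quotients $A',B'$.
Let $E''$ be the pushout of $E\leftarrow N\to E'$.
There are exact sequences
$$
0\to A\to E''/M\to A'\to0,\qquad 0\to B'\to E''/N'\to B\to0.
$$
Hence $E''$ is a perfect overmodule of both $M$ and $N'$, and the two quotients have the same class if $[A]=[B]$ and $[A']=[B']$.

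We may therefore assume $L\sim_tM$ and $L\sim_{t'}N$ for some $L$.
Use $t$ to define $(-)^\vee$.
There are surjections $C\to L$ and $C'\to L$ from quasi-Gorenstein modules such that
$$
M\cong\Cok(L^\vee\to C^\vee),\qquad N(t-t')\cong\Cok(L^\vee\to C'^\vee).
$$
Choose a surjection from some $P\in\perf^c(R)$ onto the fiber product $C\times_LC'$.
The maps $P\to C$ and $P\to C'$ are surjective, so their kernels $A_0,B_0$ lie in $\perf^c(R)$.
They induce the same surjection $P\to L$.
Put $E=\Cok(L^\vee\to P^\vee)$.
The inclusions $L^\vee\subseteq C^\vee\subseteq P^\vee$ and $L^\vee\subseteq C'^\vee\subseteq P^\vee$ give exact sequences
$$
0\to M\to E\to A_0^\vee\to0,\qquad 0\to N(t-t')\to E\to B_0^\vee\to0.
$$
As $C^\vee$ and $C'^\vee$ are quasi-Gorenstein, $[A_0^\vee]=[P^\vee]=[B_0^\vee]$ in $\Gamma^c(R)$.
\end{proof}

In the local case the construction can be carried out with a fixed number of links.

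\begin{cor}\label{four}
Let $R$ be local.
If $M\approx N$, then $M$ and $N$ are joined by a chain of four direct m-links.
\end{cor}

\begin{proof}
By Theorem \ref{crit} and Proposition \ref{over}, we have $M\sim L\oplus P_1$ and $N\sim L\oplus P_2$ with $[P_1]=[P_2]$ in $\Gamma^c(R)$.
Over a local ring, direct sums of self-dual modules are self-dual.
Hence there are self-dual $Q_1,Q_2\in\perf^c(R)$ such that the modules $X_i=P_i\oplus Q_i$ have the same class in $K_0(\perf^c(R))$.

We use an argument of Heller \cite{He}.
The defining relations of $K_0$ provide exact sequences $0\to A_i\to Y_i\to B_i\to0$ in $\perf^c(R)$, for $i=1,2$, such that
$$
V:=X_1\oplus A_1\oplus B_1\oplus Y_2\cong X_2\oplus A_2\oplus B_2\oplus Y_1.
$$
Put $A=X_1\oplus X_2\oplus A_1\oplus A_2$, $B=B_1\oplus B_2$ and $E_i=X_i\oplus V$.
The two descriptions of $V$ give exact sequences $0\to A\to E_i\to B\to0$ for $i=1,2$.

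Put $L'=L\oplus V^\vee\oplus A$, and choose a link $L'\sim L''$.
The module $D_i=Q_i\oplus V\oplus V^\vee\oplus A\oplus A^\vee$ is self-dual, and $L\oplus P_i\oplus D_i\cong L'\oplus E_i\oplus A^\vee$.
Lemma \ref{add}, applied to $0\to D_i\to D_i\to0\to0$, and the first link in \eqref{split} now yield
$$
M\ \sim\ L'\oplus E_1\oplus A^\vee\ \sim\ L''\oplus B\ \sim\ L'\oplus E_2\oplus A^\vee\ \sim\ N.
$$
This is the required chain.
\end{proof}

Next we construct overmodules from an isomorphism of syzygies.
We work in the derived category of complexes with bounded, finitely generated homology, indexed homologically.
Call such a complex {\em small} if all of its homology modules have codimension at least $c$.
Let $\F$ be the class of complexes isomorphic to a bounded complex of finite free modules concentrated in degrees at most $c$.
Both classes are closed under extensions.
By the octahedral axiom, if two composable morphisms have cones in one of these classes, then so does their composite.

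The procedure of killing homology in part (2) below is familiar from the study of Grothendieck groups of perfect complexes; compare \cite{RS}.

\begin{lem}\label{kill}
Let $X$ be a small complex.
\begin{enumerate}[\rm(1)]
\item
If $X\in\F$, then $\HH_i(X)=0$ for $i>0$.
If moreover $\HH_i(X)=0$ for $i<0$, then $X$ is isomorphic to a module in $\perf^c(R)$.
\item
There is a morphism $X\to X'$ whose cone is small and lies in $\F$, such that $\HH_i(X')=0$ for $i<0$ and $\HH_i(X')\cong\HH_i(X)$ for $i>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The complex $Y=\RHom_R(X,R)$ is small, and $\HH^q(Y)=0$ for $q>c$.
Since $X\cong\RHom_R(Y,R)$, the module $\HH_i(X)$ is filtered by subquotients of the modules $\Ext_R^p(\HH^q(Y),R)$ with $q-p=i$.
These vanish unless $q\le c\le p$, which proves the first assertion.
In the second, $X$ is a module of projective dimension at most $c$ and codimension at least $c$.

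(2) Suppose that the lowest nonzero homology of $X$ is $\HH_{-j}(X)$ with $j>0$.
Let $I$ be the annihilator of the homology of $X$; it has height at least $c$.
Taking the $I$-torsion subcomplex of an injective resolution, we represent $X$ by a complex each of whose elements is killed by a power of $I$.
Choose finitely many cycles generating $\HH_{-j}(X)$.
They are killed by a regular sequence $\xx$ of length $c$.
They therefore define a morphism $U[-j]\to X$ that is surjective on $\HH_{-j}$, where $U$ is a free $R/\xx R$-module.

Let $X_1$ be its cone.
Then $\HH_i(X_1)=0$ for $i\le-j$, and $\HH_i(X_1)\cong\HH_i(X)$ for $i>0$.
The cone of $X\to X_1$ is $U[1-j]$, which is small and lies in $\F$.
Repeating this step at most $j$ times gives $X'$.
\end{proof}

We come to the second main result of this section.
For Cohen--Macaulay modules of codimension at most one, a statement of this kind, phrased with perfect modules mapping onto $M$ and $N$, is proved by a pushout construction in \cite[Theorem 1.2]{IT}.

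\begin{thm}\label{syz}
For unmixed modules $M,N$ the following are equivalent.
\begin{enumerate}[\rm(1)]
\item
The modules $\syz^cM$ and $\syz^cN$ become isomorphic after adding free modules.
\item
The modules $M$ and $N$ have a common perfect overmodule.
\end{enumerate}
\end{thm}

\begin{proof}
(2) $\Rightarrow$ (1):
If $0\to M\to E\to A\to0$ is exact with $A\in\perf^c(R)$, then $\syz^cA$ is free.
By the horseshoe lemma, $\syz^cM$ and $\syz^cE$ agree up to free summands.
The same holds for $N$.

(1) $\Rightarrow$ (2):
Adding trivial complexes to free resolutions, we obtain exact sequences
$$
0\to W\to F_{c-1}\to\cdots\to F_0\to M\to0,\qquad
0\to W\to G_{c-1}\to\cdots\to G_0\to N\to0
$$
with the same module $W$ and with all $F_i,G_i$ free.
They give exact triangles
$$
F\to M\xrightarrow{\alpha}W[c]\to F[1],\qquad G\to N\to W[c]\xrightarrow{\beta}G[1],
$$
where $F[1]$, $G$ and $G[1]$ lie in $\F$.

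Let $\xx$ be a regular sequence of length $c$ annihilating $M$, and put $P=\RHom_R(R/\xx R,G[1])$.
This complex is small.
It lies in $\F$, being the tensor product of $G[1]$ with the dual Koszul complex, which is concentrated in degrees $-c,\dots,0$.
Since $M$ is an $R/\xx R$-module, adjunction shows that $\beta\alpha$ factors as $M\xrightarrow{u}P\xrightarrow{\varepsilon}G[1]$, where $\varepsilon$ is the natural morphism.

Form the homotopy pullback $X$ of $\beta$ and $\varepsilon$ (see \cite[\S1.4]{Ne}):
$$
\begin{CD}
X @>>> P\\
@V{\pi}VV @VV{\varepsilon}V\\
W[c] @>{\beta}>> G[1].
\end{CD}
$$
Parallel arrows in this square have isomorphic cones.
Hence there are exact triangles
$$
N\to X\to P\to N[1],\qquad Y\to X\xrightarrow{\pi}W[c]\to Y[1],\qquad G\to Y\to P\xrightarrow{\varepsilon}G[1].
$$
The first shows that $X$ is small, and the third that $Y\in\F$.
As $\beta\alpha=\varepsilon u$, there is a morphism $v:M\to X$ with $\pi v=\alpha$.
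The octahedral axiom gives an exact triangle
$$
Y\to\cone(v)\to F[1]\to Y[1],
$$
so $\cone(v)\in\F$.
Thus both $M\to X$ and $N\to X$ have small cones lying in $\F$.

Apply Lemma \ref{kill}(2) to $X$ to obtain $X\to E$.
Let $A,B$ be the cones of the composites $M\to E$ and $N\to E$.
They are small and lie in $\F$.
They have no homology in negative degrees, since $M$, $N$ and $E$ have none.
By Lemma \ref{kill}(1), they are modules in $\perf^c(R)$.
The homology sequences now show that $E$ is a module, and that $0\to M\to E\to A\to0$ and $0\to N\to E\to B\to0$ are exact.
\end{proof}

Theorems \ref{crit} and \ref{syz} recover Nagel's theorem that $M\mapsto\syz^cM$ induces a map $\Phi^c$ from even m-liaison classes to stable equivalence classes.
They also describe its fibers.

\begin{cor}\label{fib}
\begin{enumerate}[\rm(1)]
\item
Let $M,N$ be unmixed.
Then $\syz^cM$ and $\syz^cN$ are stably equivalent if and only if $N\approx M\oplus U$ for some $U\in\perf^c(R)$.
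\item
Two nonzero modules $U,V\in\perf^c(R)$ are m-linked if and only if $U\approx V$, if and only if $[U]=[V]$ in $\Gamma^c(R)$.
\item
The map $\Phi^c$ is injective if and only if $\Gamma^c(R)=0$, if and only if every nonzero module in $\perf^c(R)$ is m-linked to a complete intersection $R/\xx R$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The `if' part holds because $\syz^cU$ is free.
Conversely, Theorem \ref{syz} gives a perfect overmodule $E$ of $M$ and of some $N(j)$, with quotients $A$ and $B$.
Put $U=A\oplus B^\vee$.
Then $E\oplus U$ is a perfect overmodule of $M\oplus U$ and of $N(j)$, with quotients $A$ and $B\oplus U$.
These have the same class, so Theorem \ref{crit} applies.

(2) The projection $U\oplus U^\vee\to U$ shows that $U\sim U$, which gives the first equivalence.
If $U\approx V$, then the module $E$ in Theorem \ref{crit} lies in $\perf^c(R)$, and $[U]=[E]-[A]=[E]-[B]=[V]$.
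For the converse, apply Theorem \ref{crit} with $E=U\oplus V$.

(3) If $\Gamma^c(R)=0$, then $\Phi^c$ is injective by (1) and Proposition \ref{exch}.
The remaining implications follow from (2), since modules in $\perf^c(R)$ have free $c$th syzygies and complete intersections are quasi-Gorenstein.
\end{proof}

Theorem \ref{B} is the combination of Theorems \ref{crit} and \ref{syz} with Corollaries \ref{four} and \ref{fib}.

\section{Applications}

In this section we first treat regular rings, for which we determine both $\Gamma^c(R)$ and the image of $\Phi^c$.
We then turn to singular rings.

For a module $N$ of codimension at least $h$, its {\em cycle of codimension $h$} is $\sum\ell(N_\p)\,\p$, where $\p$ runs over the primes of height $h$.
Consider the following condition on a regular ring $R$.
\begin{enumerate}
\item[$(*)$]
For every $h\ge1$, every prime of height $h$ is an integral combination of the cycles of modules $R/(\q+gR)$, where $\q$ is a prime of height $h-1$ and $g\in\m\setminus\q$.
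\end{enumerate}
For a regular local ring, $(*)$ says that the Chow groups of positive codimension vanish.
This is a consequence of Gersten's conjecture, and it holds when $R$ contains a field by Quillen \cite{Q} and Panin \cite{P}.
It also holds when $R$ is essentially smooth over a discrete valuation ring \cite{GL}.
For polynomial rings we need a homogeneous version, which follows by the method of Claborn and Fossum \cite{CF}.

\begin{lem}\label{poly}
The graded polynomial ring $R=k[x_1,\dots,x_d]$ over a field $k$ satisfies $(*)$.
\end{lem}

\begin{proof}
Put $R_j=k[x_1,\dots,x_j]$.
Let $\p$ be a homogeneous prime of height $h\ge1$.
We use induction on the least $j$ such that $\p$ is extended from $R_j$; note that $j\ge1$.
Put $\p'=\p\cap R_{j-1}$ and $\q=\p'R$.
As $\q\ne\p$, the prime $\q$ has height $h-1$.

Let $K$ be the fraction field of $R_{j-1}/\p'$.
Choose $g\in(\p\cap R_j)\setminus\q$ whose image in $K[x_j]$ has least degree.
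Passing to a homogeneous component, we may take $g$ homogeneous.
Its image generates the prime ideal $(\p\cap R_j)K[x_j]$.
Hence $\p$ occurs with multiplicity one in the cycle of $R/(\q+gR)$, and any other prime occurring there meets $R_{j-1}$ in a prime strictly containing $\p'$.
By comparing heights, such a prime is extended from $R_{j-1}$.
The induction hypothesis applies to it.
\end{proof}

The next proof uses the classical principle that vanishing of Chow groups leads to generation by complete intersections; compare \cite{CF}.

\begin{thm}\label{reg}
If $R$ is regular and satisfies $(*)$, then $\Gamma^c(R)=0$.
\end{thm}

\begin{proof}
Let $\M^h$ be the category of modules of codimension at least $h$.
Let $K^h$ be the quotient of $K_0(\M^h)$ by the relations $[N]=[N(1)]$.
If $N\in\M^c$ has projective dimension greater than $c$, then the kernel of a surjection onto $N$ from a module in $\perf^c(R)$ has smaller projective dimension.
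Thus every module in $\M^c$ has a finite resolution by modules in $\perf^c(R)$.
The resolution theorem \cite[Theorem II.7.6]{W} gives $K_0(\perf^c(R))\cong K_0(\M^c)$, and so $\Gamma^c(R)$ is a quotient of $K^c$.
It now suffices to prove the second of the following claims.

\begin{claim}\label{c1}
For $h\ge1$, the group $K^h$ is generated by the classes $[R/(\q+gR)]$ with $\q$ a prime of height $h-1$ and $g\in\m\setminus\q$.
\end{claim}

We use descending induction on $h$, starting from $K^{d+1}=0$.
If $\q$ has height $h$ and $g\in\m\setminus\q$, then multiplication by $g$ on $R/\q$ shows that $[R/(\q+gR)]=0$ in $K^h$.
By the induction hypothesis, the map $K^{h+1}\to K^h$ is therefore zero.
Prime filtrations show that the class of a module in $K^h$ is the image of its cycle of codimension $h$ under $\p\mapsto[R/\p]$.
The claim follows from $(*)$.

\begin{claim}\label{c2}
For $0\le h\le d$, the group $K^h$ is generated by the classes $[R/\xx R]$ with $\xx$ a regular sequence of length $h$.
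\end{claim}

For $h=0$ this holds since $R$ is regular.
Let $h\ge1$, and let $\q,g$ be as in Claim \ref{c1}.
By ascending induction we have
\begin{equation}\label{rel}
[R/\q]=\textstyle\sum_\lambda n_\lambda[R/\xx_\lambda R]\quad\text{in }K^{h-1},
\end{equation}
where the $\xx_\lambda$ are regular sequences of length $h-1$.
This equation is a consequence of finitely many defining relations.
Let $\q=\q_0,\q_1,\dots,\q_s$ be the primes of height $h-1$ in the supports of the modules occurring in \eqref{rel} and in those relations.

Suppose first that $g$ lies in none of the $\q_i$.
For each of the modules $N$ just mentioned, $N/gN$ and $(0:_Ng)$ lie in $\M^h$.
By the snake lemma, the assignment $N\mapsto[N/gN]-[(0:_Ng)]\in K^h$ respects the relations used.
The element $g$ is regular on $R/\q$ and on each $R/\xx_\lambda R$.
Hence \eqref{rel} gives $[R/(\q+gR)]=\sum_\lambda n_\lambda[R/(\xx_\lambda,g)]$, as required.

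In general, choose for each $i$ an element $z_i\notin\q_i$ lying in all the other $\q_l$.
Let $\Sigma=\{i\mid g\in\q_i\}$, so that $0\notin\Sigma$.
In the local case, $g+\sum_{i\in\Sigma}z_i$ is congruent to $g$ modulo $\q$ and avoids every $\q_i$, and we are done.
In the graded case, choose linear forms $y_i\notin\q_i$, which is possible because $h-1<d$.
For $e\gg0$ put
$$
b=\sum_{i=0}^sz_iy_i^{e-\deg z_i},\qquad
g'=bg+\sum_{i\in\Sigma}z_iy_i^{e+\deg g-\deg z_i}.
$$
Both forms avoid every $\q_i$, and $g'\equiv bg$ modulo $\q$.
Therefore
$$
[R/(\q+gR)]=[R/(\q+g'R)]-[R/(\q+bR)]
$$
in $K^h$, and the case already treated applies to both terms.
\end{proof}

The image of $\Phi^c$ can be determined without the condition $(*)$.

\begin{prop}\label{image}
Let $R$ be regular.
The image of $\Phi^c$ consists of the stable equivalence classes of $(c+1)$st syzygy modules.
\end{prop}

\begin{proof}
An unmixed module $M$ embeds in some $U\in\perf^c(R)$.
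Since $\syz^cU$ is free, $\syz^cM$ is stably equivalent to $\syz^{c+1}(U/M)$.

For the converse we extend the notation $\syz^c$ to complexes.
If $F$ is a bounded free resolution of a complex $X$, put $\syz^cX=\Cok(F_{c+1}\to F_c)$; this is well defined up to free summands.
If $X\to X'$ has its cone in $\F$, then $X'$ has a free resolution containing $F$ as a subcomplex, with free quotient concentrated in degrees at most $c$.
Hence $\syz^cX$ and $\syz^cX'$ agree up to free summands.

Let $W$ be a $(c+1)$st syzygy.
Since $R$ is regular,
\begin{equation}\label{cod}
\codim\Ext_R^q(W,R)\ge q+c+1\quad\text{for all }q\ge1.
\end{equation}
Put $W^*=\Hom_R(W,R)$, and let $\Delta$ be the cone of $W^*\to\RHom_R(W,R)$.
Its cohomology consists of the modules in \eqref{cod}.
With $Y=\RHom_R(\Delta,R)[c]$, dualizing gives an exact triangle
$$
Y\to W[c]\to\RHom_R(W^*,R)[c]\to Y[1],
$$
whose third term lies in $\F$.
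The complex $Y$ is small.
Its homology $\HH_i(Y)$ is filtered by subquotients of the modules $\Ext_R^p(\Ext_R^q(W,R),R)$ with $q\ge1$ and $p-q=c-i$.
By \eqref{cod}, it vanishes for $i\ge0$.

Lemma \ref{kill}(2) now gives a morphism $Y\to M_0$ with cone in $\F$, where $M_0$ is a module of codimension at least $c$.
Thus $\syz^cM_0$, $\syz^cY$ and $\syz^c(W[c])=W$ agree up to free summands.
If $M_0$ had an associated prime $\p$ of height $i>c$, then $\Ext_R^i(M_0,R)\cong\Ext_R^{i-c}(W,R)$ would be nonzero at $\p$, contrary to \eqref{cod}.
Hence $M_0\oplus R/\xx R$ is unmixed for any regular sequence $\xx$ of length $c$, and its $c$th syzygy is stably equivalent to $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The ring $R$ satisfies $(*)$, so $\Gamma^c(R)=0$ by Theorem \ref{reg}.
Apply Corollary \ref{fib} and Proposition \ref{image}, noting that Cohen--Macaulay modules over a regular ring are perfect.
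\end{proof}

In dimension two the classification takes the form of Rao's theorem on space curves.

\begin{cor}
Let $R$ be as in Theorem \ref{A}, with $d\ge3$.
Then $M\mapsto\HH^1_\m(M)$ induces a bijection from the even m-liaison classes of two-dimensional unmixed modules to the isomorphism classes, up to twist, of modules of finite length.
\end{cor}

\begin{proof}
Here $c=d-2$.
A $(d-1)$st syzygy $W$ has projective dimension at most one, and $T=\Ext_R^1(W,R)$ has finite length by \eqref{cod}.
Up to free summands, $W$ is the transpose of $T$.
Conversely, let $T$ have finite length.
Dualizing a free resolution of $T$ shows that its transpose $W$ is a $(d-1)$st syzygy with $\Ext_R^1(W,R)\cong T$.
Finally, $\Ext_R^1(\syz^cM,R)=\Ext_R^{d-1}(M,R)$ is, up to twist, the Matlis dual of $\HH^1_\m(M)$.
\end{proof}

We now drop the regularity assumption.
The following is Theorem \ref{C}(1).
For $c=1$ compare Nagel's theorem in \cite{N2}; we include a short argument for that case as well.

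\begin{thm}\label{low}
Let $R$ be a Gorenstein local ring and $c\le2$.
Then $\Gamma^c(R)=0$.
Hence $\Phi^c$ is injective, and every perfect module of codimension $c$ is m-linked to a complete intersection.
\end{thm}

\begin{proof}
Let $c=1$.
A module in $\perf^1(R)$ is the cokernel of an injective $n\times n$ matrix $\alpha$, and we may assume $n\ge3$.
For two such matrices, $[\Cok\alpha\beta]=[\Cok\alpha]+[\Cok\beta]$ in $\Gamma^1(R)$.
Also $[R/sR]=0$ for every nonzerodivisor $s$.
Let $Q$ be the total quotient ring of $R$.
It follows that $s^{-1}\alpha\mapsto[\Cok\alpha]$ is a well-defined homomorphism $\mathrm{GL}_n(Q)\to\Gamma^1(R)$ that kills the diagonal matrices.
It also kills the elementary matrices, which are commutators.
As $Q$ is artinian, these matrices generate $\mathrm{GL}_n(Q)$, and so $\Gamma^1(R)=0$.

Let $c=2$.
We first show that $[R/I]=0$ for every perfect ideal $I$ of height two, by Gaeta's induction on the minimal number $n$ of generators of $I$.
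If $n=2$, then $R/I$ is a complete intersection.
If $n\ge3$, choose a regular sequence $a,b$ that is part of a minimal generating set of $I$.
The surjection $R/(a,b)\to R/I$ links $R/I$ to a cyclic perfect module $R/J$ with $(R/J)^\vee\cong I/(a,b)$.
The last Betti number of $R/J$ is therefore $n-2$, so $J$ has $n-1$ generators.
By Corollary \ref{fib}(2) and induction, $[R/I]=[R/J]=0$.

Now let $0\ne U\in\perf^2(R)$, and take an exact sequence $0\to N\to R^n\to U\to0$.
Then $\pd N\le1$, and $N_\p=R_\p^n$ for each prime $\p$ of height at most one.
We use the following consequence of basic element theory \cite{Br,EE}: a module that is free of constant rank at least two at all such primes has an element that is part of a basis at each of them.
Applying it repeatedly gives a free submodule $F\subseteq N$ of rank $n-1$ such that $N/F$ is free of rank one at those primes.
The same is then true of $R^n/F$.

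Both $N/F$ and $R^n/F$ have projective dimension at most one.
By the Hilbert--Burch theorem \cite[Theorem 1.4.17]{BH}, they are isomorphic to ideals $I$ and $I'$ respectively, each of which is $R$ or is perfect of height two.
The inclusion $N/F\to R^n/F$ becomes multiplication by an element of $\Hom_R(I,R)=R$.
That element lies in no prime of height at most one, so it is a unit.
We obtain an exact sequence
$$
0\to U\to R/I\to R/I'\to0,
$$
and hence $[U]=0$.
\end{proof}

Our last example proves Theorem \ref{C}(2).
It rests on the module of Dutta, Hochster and McLaughlin \cite{DHM} and on the behavior of intersection multiplicities under duality, for which see also \cite{FH}.
For a complex $X$ with homology of finite length, put $\chi(X)=\sum_i(-1)^i\ell(\HH_i(X))$.

\begin{ex}
Let $k$ be a field, let $R_0$ be the localization of $k[x,y,u,v]/(xy-uv)$ at the origin, and let $\p=(x,u)$.
By \cite{DHM}, there is an $R_0$-module $D$ of finite length and finite projective dimension with $\chi(D\Lt_{R_0}R_0/\p)=-1$.
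For $c\ge3$, let $R$ be the localization of $R_0[z_1,\dots,z_{c-3}]$ at the origin, and let the $z_i$ act on $D$ as zero.
Then the modules $D^{\oplus n}$ with $n\ge1$ are perfect of codimension $c$.
No two of them are m-linked, and none is m-linked to a complete intersection.
\end{ex}

\begin{proof}
The ring $R$ is a hypersurface of dimension $c$.
Thus $\perf^c(R)$ consists of the modules of finite length and finite projective dimension, and it contains $D$.
Put $N=R/\p R$, and define a homomorphism $\theta:K_0(\perf^c(R))\to\Z$ by $\theta(U)=\chi(U\Lt_RN)$.
Since $R$ is flat over $R_0$, we have $\theta(D)=-1$.

The ring $N$ is regular of dimension $c-1$, so $\RHom_R(N,R)\cong N[-1]$.
For $U\in\perf^c(R)$ it follows that
$$
\RHom_R(U\Lt_RN,R)[c]\ \cong\ U^\vee\Lt_R\RHom_R(N,R)\ \cong\ (U^\vee\Lt_RN)[-1].
$$
On complexes with homology of finite length, $\RHom_R(-,R)[c]$ is Matlis duality and preserves $\chi$.
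Hence $\theta(U)=-\theta(U^\vee)$.
In particular, $\theta$ vanishes on quasi-Gorenstein modules and factors through $\Gamma^c(R)$.
As $\theta(D^{\oplus n})=-n$, the assertions follow from Corollary \ref{fib}(2).
\end{proof}

Our proof of Theorem \ref{A} applies to every regular local ring satisfying $(*)$.
For an arbitrary regular local ring, the conclusion also holds when $c\le2$, by Theorem \ref{low}, and when $c=d$, since $\Gamma^d(R)$ is then generated by the quasi-Gorenstein module $R/\m$.
In the remaining codimensions, we obtain it in mixed characteristic only under the hypothesis $(*)$.

\end{document}
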